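\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\Un}{\mathbf U(n)}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Harm}{Harm}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Generically obstructed harmonic two-spheres]{Generically obstructed harmonic two-spheres in the complex Grassmannian}
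\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every complex Grassmannian of rank at least six we construct a non-empty open set of harmonic two-spheres, each of which carries a non-integrable Jacobi field. Thus the space of harmonic two-spheres has generically non-reduced components. As the rank grows, both the number of these Jacobi fields and the order to which they can be integrated become arbitrarily large.
\end{abstract}

\maketitle

\section*{Introduction}

Every harmonic map from the two-sphere into a complex Grassmannian can be produced from holomorphic data (see \cite{BG,BW,CW,Uh}). The formulae of Ferreira, Sim\~oes and Wood \cite{FSW}, Ferreira and Sim\~oes \cite{FS} and Svensson and Wood \cite{SW} need only freely chosen rational functions and their derivatives. They do not, however, describe the local structure of the space of these maps. The basic question about that structure is whether Jacobi fields, the solutions of the linearized equation, are \emph{integrable}, that is, tangent to families of harmonic maps. It bears on the singularities of harmonic maps in higher dimensions \cite{AS,Si}, and Lemaire and Wood took it up in response to a question of Simon (see \cite{LW2}). All Jacobi fields along harmonic two-spheres are integrable for the targets $S^2$ \cite{GW} and $\CC P^2$ \cite{LW1}. Non-integrable ones occur for $S^3$ and $S^4$, along special maps which are not full \cite{LW2}. Recent work treats the second variation of two-spheres in spheres, projective spaces and quadrics \cite{BM,CHY,CH}, and gives a formula for the index plus half the nullity in every symmetric space of compact type \cite{CHX}.

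These results leave open the possibility that non-integrability is always confined to special maps. The nullity of a general harmonic two-sphere in a symmetric space would then be the dimension of the space of its deformations. We show that this is false. For $6\le p\le n/2$ there is a non-empty \emph{open} set of harmonic maps $S^2\to G_p(\CC^n)$, \emph{all} of which have non-integrable Jacobi fields. More precisely, let $k\geq1$, $d\geq 2$ and $(k+1)(d+1)\le p\le n/2$. We find an open set which is a manifold and has, at each point, a $2k$-dimensional space of Jacobi fields that meets the tangent space only in zero, although all its members can be integrated to order $d-1$ (Theorem \ref{main}). In particular, no estimate of the distance to the harmonic maps by a fixed power of the tension field holds in all Grassmannians, even near general maps (Corollary \ref{loj}). One member of the open set is given by explicit formulae (Example \ref{ex:12}).

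In algebraic terms, the space of harmonic two-spheres has generically non-reduced components (Corollary \ref{scheme}). This is the phenomenon that Mumford \cite{Mu} discovered for space curves of genus $24$. It cannot occur for holomorphic spheres in a Grassmannian, which are unobstructed. To our knowledge, it had not been observed for harmonic two-spheres in any symmetric space.

We work in Segal's Grassmannian model \cite{Se}. The model of our map is the kernel of a homomorphism from a sum of Veronese models onto a vector bundle with a $\la$-connection, and we show that this bundle controls the deformations of the map (Theorem \ref{transfer}). The strategy of moving a pathology from one moduli problem to another is borrowed from Vakil \cite{Va}.

Section \ref{sec:prelim} collects the facts we need on Jacobi fields and extended solutions. The construction is described in Subsection \ref{sub:construction}, the main results are stated in Subsection \ref{sub:main}, and Subsection \ref{sub:scheme} interprets them in terms of the moduli scheme. The proofs are gathered in Subsection \ref{sub:proofs}.

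\section{Preliminaries: Jacobi fields and extended solutions}\label{sec:prelim}

Let $\Harm(S^2,G_p(\CC^n))$ be the space of harmonic maps with the $C^\infty$ topology, and write $\tau$ for the tension field. A vector field $v$ along a harmonic map $\phi$ is \emph{integrable to order $d-1$} if it is tangent to a smooth variation $\phi_s$ of $\phi$ with $\tau(\phi_s)=O(s^d)$. For $d=2$ this says that $v$ is a \emph{Jacobi field}. If the $\phi_s$ can be chosen harmonic, $v$ is \emph{integrable}. The real dimension of the space of Jacobi fields is the \emph{nullity} of $\phi$.

By Lyapunov--Schmidt reduction, the harmonic maps near $\phi$ form a real-analytic subset of a finite-dimensional manifold of maps \cite[Chapter 3]{Si}. Hence a dense open subset of $\Harm(S^2,G_p(\CC^n))$ is locally a manifold. There, the integrable Jacobi fields are exactly the tangent vectors.

We embed $G_p(\CC^n)$ totally geodesically in $\Un$ by $F\mapsto\pi_F^\perp-\pi_F$, and identify $S^2$ with $\CC\cup\{\infty\}$, with coordinate $z$. An \emph{extended solution} for $\phi$ is a family of maps $\Phi_\la:S^2\to\Un$, $\la\in S^1$, with $\Phi_1=I$ and
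\begin{equation}\label{ext}
\Phi_\la^{-1}\dd\Phi_\la=\tfrac12(1-\la^{-1})\,\phi^{-1}\partial\phi+\tfrac12(1-\la)\,\phi^{-1}\bar\partial\phi .
\end{equation}

Put $\cH=\CC^n((\la))$ and $\cH_+=\CC^n[[\la]]$. Superscripts $+$ and $-$ denote the parts which are even and odd in $\la$. By a \emph{model} we mean a family $W$ of subspaces $\la^N\cH_+\subset W(z)\subset\la^{-N}\cH_+$, for some $N$, which defines a holomorphic subbundle of $S^2\times(\la^{-N}\cH_+/\la^N\cH_+)$ and satisfies
\begin{equation}\label{model}
\la W\subset W,\qquad \la\partial_zW\subset W,\qquad W=W^+\oplus W^-.
\end{equation}
We identify $W$ with its sheaf of holomorphic sections, which is locally free over $\cO[[\la]]$. Since $W$ contains $\la^N\cH_+$, it makes no difference whether it is regarded as a space of formal series, of Laurent polynomials or of $L^2$ functions on $S^1$.

\begin{theorem}[\cite{Se,Uh}; see also \cite{SW}]\label{known}
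{\rm(i)} Every model is $W=\Phi\cH_+$ for a unique extended solution $\Phi$ which is a Laurent polynomial in $\la$. It satisfies $\Phi_{-\la}=\Phi_\la\Phi_{-1}$, and $\phi=\Phi_{-1}$ is a harmonic map into $G_p(\CC^n)$, where $p$ is the rank of $W^-/\la W^+$.

{\rm(ii)} Every harmonic map $S^2\to\Un$ has an extended solution which is a polynomial in $\la$ of degree at most $n-1$.
\end{theorem}

Fix a point $z_0$ and a model $W_0=\Phi^0\cH_+$, with harmonic map $\phi_0$. Call a harmonic map $\phi:S^2\to G_p(\CC^n)$ \emph{based} if $\phi(z_0)=\phi_0(z_0)$. For such a map, let $\Phi$ solve \eqref{ext} with $\Phi(z_0)=\Phi^0(z_0)$. By uniqueness, $\Phi_{-1}=\phi$ and $\Phi_{-\la}=\Phi_\la\phi$. By (ii), $W_\phi=\Phi\cH_+$ is a model, with $N$ independent of $\phi$. It depends continuously on $\phi$, and smoothly in smooth families.

\begin{example}\label{veronese}
Let $f$ be the rational normal curve spanned by $\epsilon_m=(1,z,\dots,z^m)$. Let $f_{(a)}$ be its $a$'th osculating bundle, so that $f_{(a)}/f_{(a-1)}\cong\cO(2a-m)$. The \emph{Veronese model} is
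\[
J_m=f+\la f_{(1)}+\dots+\la^{m-1}f_{(m-1)}+\la^m\cH_+ .
\]
Over $\CC$ it has the $\cO[[\la]]$-basis $\la^a\epsilon_m^{(a)}$, $0\le a\le m$. In particular $J_0=\cO[[\la]]$.

Regard $\CC^{m+1}$ as an irreducible representation of $\mathfrak{sl}_2$. Then $J_m(z)=\la^{(m-H_z)/2}\cH_+$, where $H_z\in\mathfrak{sl}_2$ has eigenvalue $1$ on the line $z\in\CC P^1$ and $-1$ on its orthogonal complement. Taking duals and tensor products over $\cO[[\la]]$, we see that $J_m^*\cong\la^{-m}J_m$. By the Clebsch--Gordan formula, $J_m\otimes J_{m'}$ is a direct sum of models $\la^cJ_l$.
\end{example}

\section{Deformations of harmonic maps into $G_p(\CC^n)$}

\subsection{Construction from finite modules}\label{sub:construction}

Let $K$ be the canonical bundle of $S^2$. The following is a graded version of Deligne's notion of $\la$-connection (see \cite{Sim}).

\begin{definition}
A \emph{module} is a sheaf of $\cO$-modules $E=E^+\oplus E^-$ together with an $\cO$-linear map $\la:E\to E$ and a $\CC$-linear map $\theta:E\to E\otimes K$. These maps are required to reverse parity, to commute, and to satisfy
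\[
\theta(f\sigma)=f\,\theta\sigma+\la\sigma\otimes\dd f .
\]
Homomorphisms preserve parity and commute with $\la$ and $\theta$. A module is \emph{finite} if it is a vector bundle and $\la$ is nilpotent. It is \emph{ample} if, moreover, this bundle is a sum of line bundles of positive degree.
\end{definition}

A model is a module, with $\theta=\la\,\dd$. In a local coordinate we regard $\theta$ as an operator on $E$. The tensor product of a module with a model is taken over $\cO[[\la]]$, with $\theta$ given by the Leibniz rule. We write $\HH^i(E)$ for the hypercohomology of the complex
\[
E^+\xrightarrow{\ \theta\ }E^-\otimes K .
\]
For all our modules it can be computed from the covering of $S^2$ by two affine charts. If $W$ is a model, $\Hom(W,E)=\HH^0(W^*\otimes E)$.

The \emph{dual} $M^\vee$ of a finite module $M$ is the dual vector bundle, with $(M^\vee)^\pm=(M^\mp)^*$ and
\[
(\la\chi,\sigma)=(\chi,\la\sigma),\qquad(\theta\chi,\sigma)+(\chi,\theta\sigma)=\dd(\chi,\la\sigma).
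\]
If $W\subset J$ are models, the residue at $\la=0$ identifies $W^*/J^*$ with $(J/W)^\vee$.

We topologize finite modules by regarding $\bar\partial$, $\la$ and $\theta$ as operators on a fixed smooth bundle, and we speak of continuous and smooth families accordingly. The $\HH^i$ of a finite module are the cohomology groups of an elliptic complex. So their dimensions are upper semicontinuous, and $\HH^0$ forms a vector bundle wherever its dimension is constant \cite{KS}.

For $k\ge1$ and $d\ge2$, put $A_{k,d}=\CC[t_1,\dots,t_k]/(t_1,\dots,t_k)^d$. A \emph{deformation} of a finite module $M$ over $A_{k,d}$ is a module $\widetilde M$ with an action of $A_{k,d}$, locally free over $\cO\otimes A_{k,d}$, whose reduction at $t=0$ is $M$. For $\zeta\in\CC^k$, the substitution $t=s\zeta$ gives a deformation $\widetilde M_\zeta$ over $\CC[s]/(s^2)$. A smooth family $M_s$ also determines a deformation over $\CC[s]/(s^2)$, which we call its \emph{first-order part}.

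\begin{definition}\label{good}
A \emph{good presentation} of a finite module $M$ is a surjective homomorphism $\rho:J\to M$, where $J$ is a finite direct sum of models $\la^cJ_m$ and
\[
\HH^1(J^*\otimes M)=0,\qquad \HH^1(M^\vee\otimes J)=0 .
\]
\end{definition}

Every finite module has a good presentation (Remark \ref{exist}). Its kernel is a model, and so defines a harmonic two-sphere in a Grassmannian.

\begin{theorem}\label{transfer}
Let $\rho$ be a good presentation of an ample finite module $M_0$, and let $\phi_0:S^2\to G_p(\CC^n)$ be the harmonic map with model $\ker\rho$. Let $\cV$ be a neighbourhood of $M_0$. Then to each harmonic map $\phi$ sufficiently close to $\phi_0$ one can attach a finite module $M\in\cV$ with the following property.

Every deformation $\widetilde M$ of $M$ over $A_{k,d}$ gives Jacobi fields $v_\zeta$ along $\phi$, depending real-linearly on $\zeta\in\CC^k$, such that

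{\rm(i)} $v_\zeta$ is integrable to order $d-1$;

{\rm(ii)} if $v_\zeta$ is integrable, then $\widetilde M_\zeta$ is the first-order part of a smooth family of finite modules in $\cV$.
\end{theorem}

\subsection{Non-integrable Jacobi fields}\label{sub:main}

We now look for modules which have more infinitesimal deformations than actual ones. Fix $r\geq3$, put $R=\CC[\la]/(\la^{2r})$, and set
\[
(e_0,e_1,\dots,e_{2r-1})=(1,2,4,5,\dots,2r+1).
\]
Note that the value $3$ is omitted. Meromorphic $R$-valued functions form a module, with $\theta=\la\,\dd$. For $q\in\CC$ it contains the ample finite submodule
\[
M(q)=\bigoplus_{a=0}^{2r-1}\la^a\,\cO(e_aq).
\]
For any submodule $M$, let $L_a(M)$ be the sheaf of coefficients of $\la^a$ in those sections of $M$ which have no terms of lower degree in $\la$.

\begin{definition}
A finite module is \emph{standard} if it is isomorphic to a module $M$ of meromorphic $R$-valued functions which contains all the holomorphic ones and satisfies $L_a(M)=\cO(e_aq)$ for some $q\in\CC$ and all $a$.
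\end{definition}

\begin{proposition}\label{rigid}
Let $q_1,\dots,q_k\in\CC$ be distinct. Every finite module sufficiently close to $M(q_1)\oplus\dots\oplus M(q_k)$ is a direct sum of $k$ standard modules. In a smooth family, the summands can be chosen to vary smoothly.
\end{proposition}

\begin{proposition}\label{flex}
Every standard module has a deformation $\widetilde M$ over $\CC[t]/(t^{r-1})$ such that, for each $\zeta\ne0$, $\widetilde M_\zeta$ is not the first-order part of any smooth family of standard modules.
\end{proposition}

Together with Theorem \ref{transfer}, these give our main result. Since $G_p(\CC^n)\cong G_{n-p}(\CC^n)$, we may assume that $2p\le n$, so that $p$ is the rank of the symmetric space.

\begin{theorem}\label{main}
Let $k\ge1$, $d\ge2$ and $(k+1)(d+1)\le p\le n/2$. There is a non-empty open subset $\cU$ of $\Harm(S^2,G_p(\CC^n))$ which is a manifold and has the following property. Along every $\phi\in\cU$ there is a real $2k$-dimensional space of Jacobi fields whose non-zero elements are integrable to order $d-1$, but are not integrable. In particular, every $\phi\in\cU$ has nullity at least $\dim\cU+2k$.

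If $k=1$ and $n=2p$, the maps in $\cU$ can be taken to be full, that is, contained in no smaller Grassmannian $G_p(\CC^{n-1})$ or $G_{p-1}(\CC^{n-1})$.
\end{theorem}

\begin{corollary}\label{loj}
Let $\phi\in\cU$, $l\geq 0$ and $\beta>1/d$. There is no constant $C$ such that
\[
\operatorname{dist}_{C^2}\bigl(\psi,\Harm(S^2,G_p(\CC^n))\bigr)\le C\,\|\tau(\psi)\|_{C^l}^{\beta}
\]
for all smooth maps $\psi$ in a neighbourhood of $\phi$.
\end{corollary}

\begin{example}\label{ex:12}
The smallest case is $G_6(\CC^{12})$. Let $X$ be spanned by
\begin{align*}
X_1&=(1,z,\dots,z^{11})+\la^2z^{-3}\,(0,0,0,0,0,0,1,z,z^2,z^3,z^4,z^5),\\
X_2&=\la\,(0,0,0,0,0,0,1,2z,3z^2,4z^3,5z^4,6z^5).
\end{align*}
Write $X_{(i)}$ for the span of their derivatives of order at most $i$. As in \cite{FS}, form the model
\[
W_0=X+\la X_{(1)}+\dots+\la^{10}X_{(10)}+\la^{11}\cH_+,
\]
extended as a subbundle over zeros and poles. The corresponding harmonic map $S^2\to G_6(\CC^{12})$, and every harmonic map sufficiently close to it, is full and has a non-integrable Jacobi field.
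\end{example}

\subsection{A note on the moduli scheme}\label{sub:scheme}

Based harmonic two-spheres have a complex algebraic moduli space (compare \cite{An}). Fix $W_0$ and a large $N$. Consider the scheme of morphisms, of the same degree as $W_0$, from $\CC P^1$ to the Grassmannian of $\la^{-N}\cH_+/\la^N\cH_+$. The conditions \eqref{model} and $W(z_0)=W_0(z_0)$ define a closed subscheme $\mathcal X$. Its points near $W_0$ correspond to the based harmonic maps near $\phi_0$.

\begin{corollary}\label{scheme}
For $6\le p\le n/2$, and for suitable $W_0$ defining a map into $G_p(\CC^n)$, the scheme $\mathcal X$ has an irreducible component along which it is everywhere non-reduced.
\end{corollary}

The following analogy, which is not used in the proofs, explains the choice of $M(q)$. This module behaves like the ideal sheaf of a point on a multiple curve $\xi^r=0$, where $\xi=\theta^2$; such sheaves are studied, for $r=2$, in \cite{CK}. The point cannot leave the reduced curve $\xi=0$, but it can be moved to $\xi=t$ when $t$ is nilpotent of low enough order.

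We obtain only lower bounds for the non-reduced structure. We do not decide whether such components exist in rank less than six, nor whether these moduli spaces have arbitrary singularities in the sense of \cite{Va}.

\subsection{Proofs of the main results}\label{sub:proofs}

We start with a form of the classical reduction of a symmetric power of the rank two connection to a scalar differential operator.

\begin{lemma}\label{coh}
Let $E$ be a finite module or $\la^c\cO[[\la]]$. Put $E'=E^+$ if $m$ is even and $E'=E^-$ if $m$ is odd. Suppose that $H^0(E^-(-m-2))=0$ and $H^1(E'(m))=0$. Then $\HH^1(E\otimes J_m)=0$ and $\HH^0(E\otimes J_m)\cong H^0(E'(m))$.
\end{lemma}

\begin{proof}
Let $F_a\subset J_m$ be the $\cO[[\la]]$-submodule generated by $\la^if_{(i)}$ for $i\le a$. Set $F_{-1}=0$ and $F_{m+1}=F_m=J_m$. Filter the complex of $E\otimes J_m$ by the subcomplexes
\[
(E\otimes F_a)^+\longrightarrow(E\otimes F_{a+1})^-\otimes K\qquad(-1\le a\le m).
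\]
For $0\le a<m$, the map $\theta$ induces an isomorphism $F_a/F_{a-1}\to(F_{a+1}/F_a)\otimes K$, so the corresponding graded piece is acyclic. The piece for $a=-1$ is $E^-(-m-2)$, in degree one. The piece for $a=m$ is $E'(m)$, in degree zero. The long exact sequence gives both statements.
\end{proof}

By Example \ref{veronese}, we deduce that
\begin{equation}\label{JJ}
\HH^1(J^*\otimes J)=0
\end{equation}
whenever $J$ is a direct sum of models $\la^cJ_m$. Next let $M$ be finite, let $m$ be odd, and suppose that the line bundle summands of $M^+$ have degrees between $-m-1$ and $m+1$. Applying the lemma to $M^\vee$, and to $M$ with its parity reversed, gives
\begin{equation}\label{JM}
\HH^1(M^\vee\otimes J_m)=\HH^1(J_m^*\otimes M)=0,\qquad\Hom(J_m,M)\cong H^0(M^+(m)).
\end{equation}
The last isomorphism is restriction to $f\cong\cO(-m)$. Thus the image of $\epsilon_m$ may be any section of $M^+$ over $\CC$ with a pole of order at most $m$ at $\infty$.

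\begin{remark}\label{exist}
The same holds for $\la J_m$, with $M^-$ in place of $M^+$. For $m$ odd and large, $M(m)$ is generated by its global sections. So $M$ has a good presentation by copies of $J_m$ and $\la J_m$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{transfer}]
Write $\rho:J\to M_0$ and $W_0=\ker\rho$, and let $\ell$ be the rank of $M_0$. A harmonic map near $\phi_0$ is made based by an isometry near the identity, so we consider only based maps. Choose $N$ such that $J$ and all the $W_\phi$ lie between $\la^N\cH_+$ and $\la^{-N}\cH_+$.

\smallskip
\emph{Step 1: the inclusion $W_0\subset J$ persists.} A homomorphism of models commutes with $\dd$ after $\la$ is inverted, and so it is a matrix independent of $z$. Thus
\[
\mathcal L_\phi:=\Hom(W_\phi,J)=\{g\in\gl_n(\CC((\la^2))):gW_\phi\subset J\}.
\]
This is a free $\CC[[\la^2]]$-module of rank $n^2$, and its elements have poles of order at most $2N$. For each $c$ there is an injection
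\begin{equation}\label{inj}
\mathcal L_\phi/\la^{2c}\mathcal L_\phi\longrightarrow\HH^0\bigl(W_\phi^*\otimes(J/\la^{2c}J)\bigr),
\end{equation}
whose source has dimension $cn^2$. Consider the exact sequence
\[
0\to J^*\otimes J\to W_0^*\otimes J\to M_0^\vee\otimes J\to0 .
\]
By \eqref{JJ} and Definition \ref{good}, $\HH^1(W_0^*\otimes J)=0$. Hence \eqref{inj} is bijective at $\phi_0$. For fixed $c$, upper semicontinuity shows that it is bijective for $\phi$ near $\phi_0$, and that the right-hand sides form a vector bundle.

Let $\cE_\phi\subset\mathcal L_\phi$ consist of the Laurent polynomials of degree at most $2N+\ell$. A matrix containing only higher powers of $\la$ maps $W_\phi$ into $\la^\ell J$, so truncation maps $\mathcal L_\phi$ onto $\cE_\phi$. If $2c>4N+\ell$, the truncation of $g$ is determined by the values of its image under \eqref{inj} on the constant sections $\la^N\CC^n$ of $W_\phi$. So $\cE_\phi$ is the image of a continuous family of linear maps. It is also defined, in a fixed finite-dimensional space, by linear equations depending continuously on $\phi$. Its dimension is therefore both lower and upper semicontinuous. Hence the $\cE_\phi$ form a vector bundle $\cE$ near $\phi_0$, which is smooth along smooth families.

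\smallskip
\emph{Step 2: the quotient modules.} Let $(\phi,g)\in\cE$ be close to $(\phi_0,I)$. In this step we regard models as spaces of Laurent polynomials. In the bases given by the extended solutions, $g:W_\phi(z)\to J(z)$ is a matrix polynomial with determinant $\la^\ell\det g$. This determinant is independent of $z$ and close to $\la^\ell$, so it has exactly $\ell$ zeros in the unit disc. Let $P$ be the monic polynomial with these zeros. Then
\[
M_{\phi,g}=J/(gW_\phi+PJ)
\]
is a vector bundle of rank $\ell$. It depends continuously on $(\phi,g)$, and smoothly in smooth families. Since it is close to $M_0$, its summands have positive degree.

If $P$ had a root $\la_0\ne0$, then $M_{\phi,g}$ would have the non-zero trivial quotient $\cO\otimes\operatorname{coker}g(\la_0)$, which is impossible. So $P=\la^\ell$. Returning to formal series, we conclude that $\la^\ell J\subset gW_\phi$ and that $M_{\phi,g}=J/gW_\phi$ is a finite module.

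Choose an open neighbourhood of $(\phi_0,I)$ in $\cE$ on which $M_{\phi,g}\in\cV$ and $\HH^1(J^*\otimes M_{\phi,g})=0$. Every $\phi$ close to $\phi_0$ lies under a point $(\phi,g)$ of this neighbourhood. We attach to it the module $M=M_{\phi,g}$.

\smallskip
\emph{Step 3: proof of {\rm(i)}.} Put $A=A_{k,d}$. The module $\widetilde M$ is an iterated extension of copies of $M$, and $\HH^1(J^*\otimes M)=0$. So $J\to M$ lifts to an $A$-linear homomorphism $J\otimes A\to\widetilde M$, which is surjective. Its kernel $Z$ is flat over $A$ and reduces to $gW_\phi$, so it is locally free over $\cO[[\la]]\otimes A$.

Take a basis of $W_\phi(z_0)$ consisting of even and odd vectors, and lift its image under $g$ to a basis of $Z(z_0)$ with the same parities. This defines a lift $\tilde g$ of $g$, with entries in $A((\la^2))$. Then $\widetilde W=\tilde g^{-1}Z$ is a deformation of $W_\phi$ which satisfies \eqref{model} and is undeformed at $z_0$.

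Substitute $t=s\zeta$, with $s$ real. Every element of $\gl_n(\CC((\la)))$ is uniquely the sum of a power series and a Laurent polynomial $Y$ which is skew-Hermitian on $S^1$ and vanishes at $\la=1$. By induction on the order in $s$, there are unique such polynomials $Y_1,\dots,Y_{d-1}$, depending smoothly on $z\in S^2$, for which
\[
\Psi=\Phi\,e^{sY_1}e^{s^2Y_2}\cdots e^{s^{d-1}Y_{d-1}}
\]
satisfies $\Psi\cH_+=\widetilde W$ modulo $s^d$. Here $\Phi$ is the extended solution with $W_\phi=\Phi\cH_+$. Uniqueness shows that $Y_i(z_0)=0$ and that $Y_1$ is real-linear in $\zeta$. It also gives $\Psi_{-\la}\Psi_{-1}^{-1}=\Psi_\la+O(s^d)$, whence $\Psi_{-1}^2=I+O(s^d)$.

Modulo $s^d$, neither $\Psi^{-1}\bar\partial\Psi$ nor $\la\Psi^{-1}\partial\Psi$ contains negative powers of $\la$. Since $\Psi$ is unitary and $\Psi_1=I$, it satisfies \eqref{ext} modulo $s^d$, with $\Psi_{-1}$ in place of $\phi$. The integrability condition of \eqref{ext} is the harmonic map equation, so $\tau(\Psi_{-1})=O(s^d)$. Nearest point projection to the totally geodesic submanifold $G_p(\CC^n)$ changes $\Psi_{-1}$ by $O(s^d)$. This proves (i), with $v_\zeta=\partial_s\Psi_{-1}|_{s=0}$.

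\smallskip
\emph{Step 4: proof of {\rm(ii)}.} Let $\phi_s$ be a family of harmonic maps tangent to $v_\zeta$. Since $v_\zeta(z_0)=0$, we can make it based using isometries of the form $I+O(s^2)$. Modulo $s^2$, its extended solutions satisfy the same equation and initial condition as $\Psi$. Hence $W_{\phi_s}=\widetilde W$ modulo $s^2$.

Choose $g_s\in\cE_{\phi_s}$ smoothly, with $g_0=g$. Modulo $s^2$, both $g_s$ and $\tilde g$ map $\widetilde W$ into $J$. So the difference of their derivatives at $s=0$ lies in $\mathcal L_\phi$. After adding to $g_s$ the product of $s$ and a suitable smooth section of $\cE$, this difference has zero truncation. It then maps $W_\phi$ into $\la^\ell J\subset gW_\phi$. Therefore $g_sW_{\phi_s}=\tilde g\widetilde W=Z$ modulo $s^2$, and the family $M_{\phi_s,g_s}$ has first-order part $\widetilde M_\zeta$.
\end{proof}

To study $M(q)$, let $B_e$ denote the finite module with
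\[
B_e^+=\cO(eq),\qquad B_e^-=\cO((e+1)q),
\]
where $\la$ and $\theta$ act on $B_e^+$ by inclusion and by $\dd$, and vanish on $B_e^-$. Then $B_e^\vee\cong B_{-e-1}$, and $M(q)$ is an iterated extension of $B_1,B_4,B_6,\dots,B_{2r}$.

Let $e\ge1$. Both terms of the complex of $B_e$ have $H^1=0$. On global sections, $\dd$ is differentiation from polynomials in $1/(z-q)$ of degree at most $e$ onto those of degree at most $e-1$. The complex of $B_{-e-1}$ resolves the sheaf of locally constant functions vanishing at $q$, and $H^1(S^2,\{q\};\CC)=0$. It follows that
\begin{equation}\label{B}
\dim\HH^0(M(q))=r,\qquad\HH^1(M(q))=\HH^2(M(q))=0,\qquad\HH^1(M(q)^\vee)=0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{rigid}]
Let $M$ be close to $M_0=\bigoplus M(q_i)$, and choose disjoint discs $\Delta_i\subset\CC$ about the $q_i$. We first split $M$.

By \eqref{B} and constancy of the Euler characteristic, $U^+=\HH^0(M)$ has dimension $kr$ and varies continuously. Put $U^-=\la U^+$ and $U=U^+\oplus U^-$, a space stable under $\la$. The map $\la:U^+\to U^-$ is bijective, and the evaluation map $\cO\otimes U\to M$ is an isomorphism outside the discs, since both statements hold for $M_0$. So $M$ is a module of meromorphic $U$-valued functions, with $\theta=\la\,\dd$, containing all the holomorphic ones.

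Let $S_i^\pm$ be the space of principal parts of sections of $M^\pm$ over $\Delta_i$. Its dimension is the number of zeros in $\Delta_i$ of the determinant of $\cO\otimes U^\pm\to M^\pm$, and so is the same as for $M_0$. Hence $\dim S_i^--\dim S_i^+=r$.

Let $U_i^-$ be the image of the map $S_i^-\to U^-$ given by the sum of the residues. Now $\theta$ embeds $S_i^+$ in the kernel of this map, so $\dim U_i^-\le r$. For $M_0$ we have equality, and $U^-=\bigoplus U_i^-$. Therefore the same holds for $M$, and the $U_i^-$ vary continuously. Put
\[
U_i^+=\{u\in U^+:\la u\in U_i^-\},\qquad U_i=U_i^+\oplus U_i^- .
\]
Since $S_i^-$ is closed under multiplication by polynomials in $z$, all coefficients of its elements lie in $U_i^-$. From $\la S_i^+\subset S_i^-$ we see that those of $S_i^+$ lie in $U_i^+$. Then $\la S_i^-\subset S_i^+$ gives $\la U_i^-\subset U_i^+$. So $M=\bigoplus M_i$, where $M_i$ is the submodule of $U_i$-valued sections.

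The projections onto the $M_i$ vary continuously outside the discs, and hence also inside, by Cauchy's formula. In a smooth family all these objects vary smoothly.

It remains to show that $M_i$ is standard. The space $U_i$ has dimension $2r$, $\la$ is nilpotent on it, and $\la^{2r-1}U_i^+\neq0$ by continuity. So $U_i\cong R$, preserving parity. Write $L_a(M_i)=\cO(D_a)$, with $D_a$ effective. Stability under $\la$ and $\theta$ gives
\begin{equation}\label{grow}
D_{a+1}\ge D_a+(D_a)_{\mathrm{red}} .
\end{equation}
Since $M_i$ is close to $M(q_i)$, it has the same degree, and its summands have degrees between $1$ and $2r+1$. As $\cO(D_0)$ is a quotient of $M_i$ and $\cO(D_{2r-1})$ is a subbundle, we get $\deg D_0\ge1$ and $\deg D_{2r-1}\le2r+1$.

By \eqref{grow}, the $2r$ numbers $\deg D_a$ increase strictly. So they omit exactly one of $1,\dots,2r+1$. Their sum is $\deg M_i=\sum e_a$, so the omitted value is $3$ and $\deg D_a=e_a$. Finally, $e_{2r-1}-e_{2r-2}=1$, and \eqref{grow} shows that all the $D_a$ are supported at a single point, which lies in $\Delta_i$.
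\end{proof}

A standard module $M$ is determined by its space $S$ of principal parts at $q$. Put $x=z-q$, and identify principal parts of $R$-valued functions with $R[y]$ by writing $y^i$ for $\partial_x^i(1/x)$. Then $\theta$ becomes multiplication by $\la y$, and $x$ acts as $-\partial_y$. Thus $S$ is the sum of its even and odd parts, and is stable under $\la$, $\theta$ and $\partial_y$. Writing $\xi=\theta^2$, the space corresponding to $M(q)$ is
\[
S_0=\CC[\la,\theta]+y\,\xi\,\CC[\theta]\subset R[y].
\]
It is spanned by the monomials $\la^ay^i$ with $i<e_a$. The elements of $S$ divisible by $\la^a$ have, as coefficients of $\la^a$, exactly the polynomials of degree less than $e_a$. We call this the \emph{degree condition}.

\begin{lemma}\label{normal}
There are $j\in\CC$ and a polynomial $c$, with $c(0)=0$, such that
\[
S=\exp\bigl(y\,c(\xi)+j\,y^2\xi^{r-1}\bigr)\,S_0 .
\]
\end{lemma}

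\begin{proof}
The $y$-derivative of $y\,c(\xi)$ is a polynomial in $\xi$. So multiplication by $\exp(y\,c(\xi))$, with $c(0)=0$, preserves all the properties of $S$ just listed.

Take an even element of $S$ with leading term $\la^2y^3$, and write it as
\[
w=\la^2y^3+\la^{a+2}g(y)+O(\la^{a+4}),\qquad a\text{ even},\quad 2\le a\le2r-4 .
\]
After subtracting an element of $S$, we may assume that $g$ has only terms of degree at least $a+4$. The element
\[
\theta\,\partial_yw-3\la w=\la^{a+3}(yg'-3g)+O(\la^{a+5})
\]
lies in $S$. By the degree condition, $g=\gamma y^{a+4}$ for some $\gamma\in\CC$. Multiplication by $\exp(-\gamma y\theta^a)$ removes this term. Repeating with increasing $a$, we reduce to the case $\la^2y^3\in S$.

Applying $\theta$ and $\partial_y$ to $\la^2y^3$, and using the degree condition, we find that $S\cap(\la^2)=S_0\cap(\la^2)$. Now take an even element $u=1+\sum_{a\ge2}\la^ag_a(y)$ of $S$, where $g_a$ has only terms of degree at least $a+2$. Since $\partial_yu\in S_0$, we have $g_a=\gamma_ay^{a+2}$. Since $\theta^2u\in S_0$, we have $\gamma_a=0$ unless $a=2r-2$. Therefore $u=1+jy^2\xi^{r-1}=\exp(jy^2\xi^{r-1})$.

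Finally, $S$ is spanned by $u$, $\la u$, $\theta u$ and $S_0\cap(\la^2)$, and $u$ acts as the identity on this last space. So $S=uS_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flex}]
Put $A=\CC[t]/(t^{r-1})$ and work in $R[y]\otimes A$. Define
\[
\Sigma=A[\la,\theta]+y\,(\xi-t)\,A[\theta].
\]
This is stable under $\theta$. It is also stable under $\la$ and $\partial_y$, which map it into $A[\la,\theta]$. Since $t^r=0$, the quotient of $A[\la,\theta]\oplus yA[\theta]$ by $\Sigma$ is free of rank two over $A$. So $\Sigma$ is free over $A$, and it reduces to $S_0$.

With $c$ and $j$ as in Lemma \ref{normal}, put
\[
\eta=y\,c(\xi)+j\,y^2\sum_{i=0}^{r-1}\frac{r}{r-i}\,\xi^{r-1-i}t^i,\qquad\widetilde S=e^\eta\,\Sigma .
\]
The term $i=r-1$ vanishes, so $\eta$ is divisible by $\la^2$. Clearly $\widetilde S$ is free over $A$, reduces to $S$, and is stable under $\la$ and $\theta$. For stability under $\partial_y$ we need $(\partial_y\eta)\Sigma\subset\Sigma$. Using $y\,\partial_y\xi=2\xi$, we compute
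\[
\partial_y\eta=c(\xi)+2\xi c'(\xi)+2rj\,y\,\kappa,\qquad\kappa=\sum_{i=0}^{r-1}\xi^{r-1-i}t^i .
\]
The first two terms preserve $\Sigma$. At $\xi=t$, the polynomial $\kappa$ takes the value $rt^{r-1}=0$. So $\xi-t$ divides $\kappa$, and $y\kappa A[\la,\theta]\subset\Sigma$. Also $(\xi-t)\kappa=\xi^r-t^r=0$, so $y\kappa$ annihilates the second summand of $\Sigma$. This proves stability.

Let $\widetilde M$ be the sheaf of meromorphic $R\otimes A$-valued functions which are holomorphic away from $q$ and have principal part in $\widetilde S$. It is a module, flat over $A$, with reduction $M$. Hence it is a deformation of $M$.

To distinguish it from actual families, consider $\Lambda=\la^{2r-1}$. On a standard module this is the composite
\[
M\to\cO(q)\to\cO((2r+1)q)\to M,
\]
so it vanishes only at $q$, and there to order exactly $2r$. In a smooth family of standard modules through $M$ we therefore have, near $q$,
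\[
\Lambda=(x-x(s))^{2r}C_s ,
\]
where $x(0)=0$ and $C_s$ is a holomorphic endomorphism. The argument principle, applied to a suitable matrix entry, shows that $x(s)$ is smooth, and hence so is $C_s$. If $\widetilde M_\zeta$ is the first-order part of such a family, then on $\widetilde M_\zeta$
\begin{equation}\label{Lambda}
\Lambda\equiv-2r\,s\,\dot x(0)\,x^{2r-1}C_0\pmod{x^{2r}} .
\end{equation}

Consider the local sections of $\widetilde M$ given by the principal parts
\[
\sigma_1=e^\eta,\qquad\sigma_2=e^\eta\,y(\xi-t),\qquad\sigma_3=\la^{2r-1}x^{-2r-1}.
\]
The last is a multiple of $y\theta\xi^{r-1}$, which lies in $\Sigma$ because $t^{r-1}=0$, and is fixed by $e^\eta$. It generates the subbundle $\ker\la$ of $M$, so it is non-zero in the fibre at $q$. The coefficients of $\la^0$ in $\sigma_1$ and $\sigma_2$ are $1/x$ and $t/x^2$. Hence, on $\widetilde M_\zeta$,
\[
\Lambda\sigma_1=x^{2r}\sigma_3,\qquad\Lambda\sigma_2=s\zeta\,x^{2r-1}\sigma_3 .
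\]
The first equation gives $C_0\sigma_1=\sigma_3$ and then, by \eqref{Lambda}, $\dot x(0)=0$. So $\Lambda\equiv0$ modulo $x^{2r}$, and the second equation forces $\zeta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $r=d+1$ and $M_0=M(q_1)\oplus\dots\oplus M(q_k)$, with the $q_i$ distinct. Let $m=2(p-kr)-1$. This is odd and at least $2r-1$. Set
\[
J=J_m\oplus J_{2r-1}^{\oplus k}\oplus J_0^{\oplus(n-2p)} .
\]
Then $J$ has rank $n$, and $J^-/\la J^+$ has rank $p$. The summands of $M_0^+$ have degrees between $1$ and $2r$. So the vanishing conditions of Definition \ref{good} hold, by \eqref{JM} for the summands of odd index and by \eqref{B} for $J_0$.

Let $u_i$ be the constant section $1$ of $M(q_i)$. Choose distinct $b_1,\dots,b_k\in\CC$ with $b_iq_l\ne1$ for all $i,l$. By \eqref{JM}, there is a homomorphism $\rho:J\to M_0$ which vanishes on the summands $J_0$ and sends the generators $\epsilon_m$, $\epsilon_{2r-1},\dots,\epsilon_{2r-1}$ of the others to
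\[
h_0=-\sum_{i=1}^k\bigl((z-q_i)^m+\la^2(z-q_i)^{-4}\bigr)u_i,\qquad
h_i=\frac{(1-b_iz)^{2r}}{z-q_i}\,u_i\quad(1\le i\le k).
\]
The section $h_i$ generates $M(q_i)$ except at $1/b_i$ and $q_i$. At these two points, all the other summands are already in the image. At $1/b_i$, the $i$'th component of $h_0$ generates $M(q_i)$. At $q_i$, the image contains $(z-q_i)^{-1}u_i$ and $\la^2(z-q_i)^{-4}u_i$, and these generate $M(q_i)$ under $\cO$ and $\theta$. Thus $\rho$ is a good presentation.

Let $W_0=\ker\rho$. Since $M_0^+$ and $M_0^-$ have the same rank, $W_0^-/\la W_0^+$ has rank $p$. So $W_0$ defines a harmonic map $\phi_0:S^2\to G_p(\CC^n)$.

Apply Theorem \ref{transfer}, with the neighbourhood $\cV$ provided by Proposition \ref{rigid}. For each harmonic map $\phi$ near $\phi_0$, the attached module is a sum $M=\bigoplus M_i$ of standard modules. Deform $M_i$ by Proposition \ref{flex}, with parameter $t_i$. This gives a deformation $\widetilde M$ over $A_{k,d}$, and hence Jacobi fields $v_\zeta$ which are integrable to order $d-1$.

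Suppose that $v_\zeta$ is integrable. Then $\widetilde M_\zeta$ is isomorphic to the first-order part of a smooth family in $\cV$. By Proposition \ref{rigid}, this family is a sum of smooth families of standard modules through the $M_i$. The isomorphism is the identity modulo $s$, so its diagonal blocks are isomorphisms too. Proposition \ref{flex} now gives $\zeta_i=0$ for every $i$. Hence $\zeta\mapsto v_\zeta$ is injective, and $v_\zeta$ is not integrable for $\zeta\ne0$.

This holds throughout an open neighbourhood of $\phi_0$. We take for $\cU$ a non-empty connected open subset of it which is a manifold.

Finally, let $k=1$ and $n=2p$, and choose $q_1=b_1=0$. Then $W_0$ has the meromorphic section
\[
X_1=\bigl(\epsilon_m,\ (z^{m+1}+\la^2z^{-3})\,\epsilon_{2r-1}\bigr),
\]
whose coefficient of $\la^0$ is $\epsilon_{n-1}$. So the spaces $W_0(z)$ together span $\cH_+$. Their intersection lies in $\la\cH_+$, since this is true for $J$.

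If $\phi_0$ were not full, some constant vector $u\ne0$ would satisfy $\phi_0u=\pm u$ everywhere. By \eqref{ext}, $\Phi^0u$ would be independent of $z$. It would lie in every $W_0(z)$ and be $L^2$-orthogonal to every $\la W_0(z)$. It would thus both lie in $\la\cH_+$ and be orthogonal to it, which is absurd. So $\phi_0$ is full, and so are all nearby maps.
\end{proof}

For $r=3$ and $m=5$, the last construction gives Example \ref{ex:12}. Indeed, $w=(0,z\epsilon_5)$ satisfies $\rho(w)=1$, so $X_2=\theta w$ lies in $W_0$. Work at a general point, modulo the submodule generated by $X_1$ and $X_2$. There $J$ is generated over $\cO[[\la]]$ by $w$. The differential equation of order six satisfied by $z,\dots,z^6$ has non-zero term of order zero, so $\la^6w$ vanishes in this quotient. The quotient therefore has rank at most six, which is the rank of $M_0$. Hence $X_1$ and $X_2$ generate $W_0$ at a general point. Also $W_0\supset\la^6J\supset\la^{11}\cH_+$.

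\begin{proof}[Proof of Corollary \ref{loj}]
Take a variation $\phi_s$ tangent to $v_\zeta$, with $\zeta\ne0$ and $\tau(\phi_s)=O(s^d)$. By elliptic regularity, the harmonic maps $C^2$-close to $\phi$ lie in the manifold $\cU$. Since $v_\zeta$ is not tangent to $\cU$, the distance from $\phi_s$ to the harmonic maps is at least a positive multiple of $|s|$. On the other hand, $\|\tau(\phi_s)\|_{C^l}^\beta=O(|s|^{d\beta})$, and $d\beta>1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{scheme}]
Take $W_0$ as in the proof of Theorem \ref{main}, with $k=1$ and $d=2$. Let $\phi$ be a based harmonic map near $\phi_0$, and consider the deformation $\widetilde W$ from Step 3 of the proof of Theorem \ref{transfer}. It is undeformed at $z_0$, and $\tilde g\widetilde W$ lies between $\la^{2r}J\otimes A$ and $J\otimes A$. So, for $N$ large and independent of $\phi$, it defines a tangent vector to $\mathcal X$ at $W_\phi$.

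If $\mathcal X$ were smooth at $W_\phi$, this vector would be tangent to a curve of models, and the corresponding Jacobi field would be integrable. So $\mathcal X$ is singular at every point of a neighbourhood of $W_0$. A generically reduced component of a complex scheme of finite type has a dense set of smooth points. Hence no component through $W_0$ is generically reduced. Since the non-reduced locus is closed, the result follows.
\end{proof}

\end{document}
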